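\documentclass{amsart}
\usepackage[a4paper,hcentering]{geometry}
\usepackage{times,amsthm,amsmath,amssymb,enumerate}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\<{\langle}
\def\>{\rangle}
\def\dc#1#2{#2\backslash #1/#2}

\title{The structure of two-valued groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Let $G$ be a group and $H=\{1,h\}$ a subgroup of order two. Multiplying the
double cosets $HkH$ and $HlH$ gives two answers, $HklH$ and $HkhlH$, and this
makes $\dc GH$ into a \emph{two-valued group} in the sense of Buchstaber
\cite{Buc}. Which two-valued groups arise in this way, and what do the others
look like?

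Chalcraft and Fryers \cite{CF} treated \emph{Kummer structures}. These are the
commutative two-valued groups in which each element is its own inverse and
doubling is a homomorphism. They showed that each is the quotient of an abelian
group by $-1$, or of a 2-torsion group by an involution. Buchstaber, Gaifullin
and Veselov \cite{BGV} worked without the condition on doubling. Their
classification of the finitely generated case has one more series, and they
also obtained results without finite generation. Gaifullin \cite{Gai} then
showed that commutativity is automatic. All of this assumes that each element
is its own unique inverse. Without that assumption, \cite{BGV} describes even
the commutative case with one generator as far from solved; recent examples
appear in \cite{Pos} and \cite{Kor}.

We classify all two-valued groups, with no assumption of finiteness or
commutativity, and without requiring inverses to be unique. Each one either is
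$\dc GH$ for a unique pair $(G,H)$, or comes from one of three explicit
constructions. In the first case, if it is commutative, it is the quotient of an
abelian group by an involution. The precise statement is
Theorem~\ref{thmMain}.

There is a parallel in the theory of association schemes. The relations of a
scheme with valencies at most two form a two-valued group. Muzychuk and
Ponomarenko \cite{MP} showed that such a scheme comes from a permutation group
unless it is Kleinian of index 4 or 7; see also \cite{HKP}. We borrow the words
\emph{thin}, \emph{thick} and \emph{orthogonal} from that theory. A scheme comes
with its set of points, whereas we have to build one, and for this we adapt the
strings of \cite{CF}. The proofs use only standard facts about groups and
cohomology.

\section{Axioms}

\begin{definition}
A \emph{two-valued group} is a set $X$ with a rule assigning to $x,y\in X$ a
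multiset $x*y=[u,v]$ of two elements of $X$, subject to the following.
\begin{enumerate}[{G}1.]
\item Some $e\in X$ satisfies $e*x=x*e=[x,x]$ for all $x$.
\item The four-element multisets $(x*y)*z$ and $x*(y*z)$ are always equal.
\item Each $x$ has an \emph{inverse}: an $x'$ with $e\in x*x'$ and $e\in x'*x$.
\end{enumerate}
If $e\in x*z$, we call $z$ a \emph{right inverse} of $x$, and $x$ a \emph{left
inverse} of $z$. We say that $X$ is \emph{reversible} if each $x$ has only one
inverse $x^*$ on either side, and $x\mapsto x^*$ is an anti-automorphism.
\end{definition}

\begin{remark}
We calculate in the associative $\QQ$-algebra $R$ with basis $X$ in which
$xy=\frac12(u+v)$ when $x*y=[u,v]$. The product is \emph{single} if $u=v$, and
\emph{split} otherwise. For $\xi\in R$ with non-negative coefficients,
$z\in\xi$ means that $z$ is in the support of $\xi$. Every statement has a
\emph{mirror image}, obtained by reversing all products, and we use mirror
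images freely.
\end{remark}

\section{Examples}

A \emph{double coset group} will always mean $\dc GH$ with $|H|=2$. These are
reversible. Taking $G=A\rtimes\<\iota\>$ gives the quotient $A/\iota$ of a group
by an involution, and so includes both constructions of \cite{CF}. Our second
construction relaxes the cocycle condition for a group extension.

\begin{definition}
Let $Q$ be a group and $M$ an $\FF_2[Q]$-module generated by a vector $h\neq0$.
Angle brackets denote linear span. Let $c\colon Q^2\to M$ satisfy
$c(1,q)=c(q,1)=0$ and
\begin{equation}\label{eqNear}
\delta c(p,q,r):=p\,c(q,r)+c(pq,r)+c(p,qr)+c(p,q)\in\<h,ph,pqh,pqrh\>.
\end{equation}
The \emph{near-extension} defined by these data is
$\{(m,q)\mid q\in Q,\ m\in M/\<h,qh\>\}$, with
$$
(m,p)*(n,q)=[(k,pq),(k+ph,pq)],\qquad k=m+pn+c(p,q).
$$
\end{definition}

\begin{remark}
Each bracketing of a triple product is uniformly distributed over a coset of the
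image of $\<ph,pqh\>$, and (\ref{eqNear}) says exactly that the two cosets
agree. An inverse of $(m,p)$ is $(p^{-1}(m+c(p,p^{-1})),p^{-1})$, by
(\ref{eqNear}) for $p,p^{-1},p$. Altering $c(p,q)$ by an element of
$\<h,ph,pqh\>$ does not affect the product; we call such functions
\emph{congruent} to $c$. If $\delta c=0$, we get $\dc G{\<h\>}$, where $G$ is
the extension of $Q$ by $M$ with cocycle $c$.
\end{remark}

\begin{definition}
Let $Q$ be a group and $1\in P\subseteq Q$. Let $f\colon Q^2\to\{0,\pm1\}$
vanish at $(p,q)$ unless $p,q,pq\in P$, and suppose that
$$
f(1,q)=f(q,1)=1\quad(q\in P),\qquad f(p,q)f(pq,r)=f(q,r)f(p,qr).
$$
The \emph{signed group} defined by these data has elements $(q,\pm1)$ for
$q\in P$ and $(q,0)$ for $q\notin P$. With $k=\epsilon\eta f(p,q)$, the product
$(p,\epsilon)*(q,\eta)$ is $[(pq,1),(pq,-1)]$ if $k=0$ and $pq\in P$, and is
$[(pq,k),(pq,k)]$ otherwise.
\end{definition}

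\begin{remark}
Let $B$ be the associative algebra with basis $u_q$ $(q\in P)$ and
$u_pu_q=f(p,q)u_{pq}$. Then $(q,\epsilon)\mapsto(q,\epsilon u_q)$ identifies $R$
with $\QQ[Q]\times B$, which gives G2. Axiom G3 follows from
$f(q,q^{-1})=f(q^{-1},q)$. Cocycles that may vanish are the weak cocycles of
\cite{HLS}. The case where $P=\{1\}$ and $Q$ is 2-torsion gives the groups $Y_Q$
of \cite{BGV}. If $P=Q=\{1,t\}$ and $f(t,t)=0$, then $(t,1)$ has two inverses.
\end{remark}

\begin{definition}
Let $\Gamma$ be a group with a left-invariant total preorder $\leq$, and write
$\sim$ for the associated equivalence. Let $\alpha\leq\beta<1$ be such that the
set $\{\alpha,\beta\}$ is invariant under conjugation. Suppose that either
$\alpha\sim\beta$, or $\alpha$ and $\beta$ are central and no element lies
strictly between them. Put $\mu=\alpha^{-1}$. The \emph{interval group} defined
by these data is $\{x\in\Gamma\mid1\leq x<\mu\}$, with
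$$
x*y=\begin{cases}[xy,xy]&\text{if }xy<\mu,\\
{}[xy\alpha,xy\beta]&\text{if }xy\geq\mu.\end{cases}
$$
\end{definition}

\begin{remark}
Here is the verification. The elements $\alpha,\beta$ commute, and
$\{g\alpha,g\beta\}=\{\alpha g,\beta g\}$ for all $g$. As $\beta\mu\geq1$, we
have $g\geq\mu$ if and only if both $g\alpha$ and $g\beta$ are $\geq1$. If
$y<\mu$, then $\alpha y<1$ and $\beta y<\beta\mu$, so $\beta y\leq1$. Hence
$x\alpha y,x\beta y\leq x$, and the product stays in the interval.

Both bracketings of a triple product are obtained from $xyz$ by repeatedly
replacing any $g\geq\mu$ with the mean of $g\alpha$ and $g\beta$. This gives G2.
If $x\sim1$, then $x^{-1}$ is an inverse of $x$. Otherwise $x'=x^{-1}\mu$ is
one: we have $xx'=\mu$, and $x'x$ is either $\mu$ or, in the non-central case,
$\beta^{-1}\sim\mu$. Also $1<x'=(x'x)x^{-1}<\mu$.
\end{remark}

\begin{example}
Take $\Gamma=\ZZ$, $\alpha=-n$ and $\beta=1-n$. We get $\{0,\dots,n-1\}$, where
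$x*y$ is $[x+y,x+y]$ if $x+y<n$ and $[x+y-n,x+y-n+1]$ otherwise. Inverses are
unique, but for $n\geq3$ it is not reversible, since $1*(n-1)=[0,1]$.
\end{example}

\section{First properties, and orthogonals}

From now on $X$ is a two-valued group.

\begin{definition}
An element $t$ is \emph{thin} if $tu=ut=e$ for some $u\in X$, and \emph{thick}
otherwise. The thin elements form a group $T$. It acts on $X$ on both sides, for
if $tx=\frac12(u+v)$ then $t^{-1}u=x=t^{-1}v$.

Fix an inverse $x'$ of each $x$, and define $\lambda(x),\rho(x)\in X$ by
$$
xx'=\tfrac12(e+\lambda(x)),\qquad x'x=\tfrac12(e+\rho(x)).
$$
For thick $x$, these are the \emph{orthogonals} of $x$. We write $a\approx b$ if
$a$ and $b$ are equal or are mutually inverse thin elements.
\end{definition}

\begin{lemma}
In L2--L5, let $x$ be thick and $a=\lambda(x)$.
\begin{enumerate}[{L}1.]
\item If $yx=e$ then $xy=e$. So a product lies in $T$ only if both factors do,
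and orthogonals differ from $e$.
\item $ax=x\rho(x)$. If $x$ has a right inverse $z\neq x'$, then $a$ is thin,
$z=x'a^{-1}$ and $xz=\frac12(e+a^{-1})$. So orthogonals are well defined up to
$\approx$, and $\rho(x')\approx\lambda(x)$.
\item If $wx=x$ with $e\neq w\in X$, then $w=a$ and $a^2=e$.
\item If $a$ is thick, then $x\in a'x$, and either $a'=a$ or
$aa'=a'a=\frac12(e+a)$.
\item If $xy=u$ is single, then $\lambda(u)\approx a$. If moreover $y$ is thick
and every right inverse of $x$ is a left inverse, then
$\lambda(y)\approx\rho(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
L1. If $e\in zy$, then $x\in zyx=z$. So $x$ is the only left inverse of $y$, and
similarly $y$ is the only right inverse of $x$. In particular
$xy=\frac12(e+s)$ for some $s$. Write $xx=\frac12(u+v)$ and $yy=\frac12(p+q)$.
As $yyxx=e$, we have $pu=pv=qu=e$, and the same reasoning gives $u=v$ and $p=q$.
Thus $up=xxyy=\frac14(e+s)+\frac12xsy$. If $s\neq e$, this forces $xsy=xy$,
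because the coefficients of $up$ are multiples of $\frac12$. Multiplying by $y$
on the left and $x$ on the right gives $s=e$ after all.

L2. Expand $xx'x$ in two ways. Next let $b=\rho(x)$ and $xz=\frac12(e+w)$.
Expanding $x'xz$ gives $z+bz=x'+x'w$, so $bz=x'$ and $x'w=z$. Then
$xx'=xbz=axz$, that is, $e+a=a+aw$. So $aw=e$.

L3. Multiply by $x'$ to get $w+wa=e+a$.

L4. Since $e\in a'xx'$, some element of $a'x$ is a left inverse of $x'$. By L2
it is $x$. Therefore $a\in a'xx'=\frac12(a'+a'a)$, so $a'=a$ or
$a'a=\frac12(e+a)$. Considering $xx'a'$ in the same way gives $a'=a$ or
$aa'=\frac12(e+a)$.

L5. By L1, $u$ is thick. Write $yu'=\frac12(z+w)$, so that
$xz+xw=e+\lambda(u)$. Neither term is $e$, so both are
$\frac12(e+\lambda(u))$, and $\lambda(u)\approx a$ by L2. If $z$ and $w$ are
also left inverses of $x$, then $y(u'x)=\frac12(zx+wx)$ contains $e$, and all
its other elements are $\approx\rho(x)$. Some $k\in u'x$ is thus a right inverse
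of $y$, and the element of $yk$ other than $e$ is $\approx\lambda(y)$ and
$\approx\rho(x)$.
\end{proof}

\section{Reversibility}

\begin{theorem}\label{thmRev}
If $X$ is not reversible, then all its orthogonals are $\approx$ a single
element $a$. Either $a$ is thin, or $a'\neq a$ and $aa'=a'a=\frac12(e+a)$.
\end{theorem}

\begin{proof}
\emph{Case 1: some $a\neq a'$ satisfies $aa'=a'a=\frac12(e+a)$.}
Then $a$ is thick, and it has the inverse $a^{-1}=2a'-e$ in $R$. Suppose that
$y$ is thick and $\lambda(y)\neq a$. By L5, $y\neq ap$ for all $p\in X$, and
$ay=\frac12(u+v)$ with $u\neq v$. Writing $a'y=\frac12(p+q)$, we have
$ap+aq=y+\frac12(u+v)$. So $y,u,v$ are distinct and, after relabelling,
$ap=\frac12(y+u)$ and $aq=\frac12(y+v)$. In particular $y,p,q$ are distinct. Now
$u=a(p+y-q)$, so $2a'u=u+p+y-q$, which forces $q=u$. Likewise $p=v$. Thus $a$
and $a'$ both send each of $y,u,v$ to the mean of the other two.

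Let $w\in\{y,u,v\}$; it is thick because $aw$ is split. From $aww'=a'ww'$ we get
$a\lambda(w)=a'$ and $a'\lambda(w)=a$. So $\lambda(w)$ equals $c:=a^{-1}a'$, and
$c^2=e$ and $cw=w$. We have shown that every left orthogonal is $a$ or $c$, and
by symmetry so is every right orthogonal. Since $w\rho(w)=cw=w$, L3 gives
$\rho(w)=c$.

Now $uy'+vy'=2ayy'=a+a'$. Left multiplication by $c$ fixes $uy'$ and exchanges
$a$ and $a'$, so $uy'=vy'=\frac12(a+a')$. Multiplying by $y$ gives $u=v$, a
contradiction. So all left orthogonals equal $a$, and by symmetry all right ones
do too.

\smallskip
Assume from now on that Case 1 does not occur. By L4, $x\in\lambda(x)x$ whenever
$\lambda(x)$ is thick. It follows that $a=\lambda(x)$ is thin if and only if
$b=\rho(x)$ is: if $a$ were thin and $b$ thick, then $x\in xb=ax$ would give
$xb=x$, contrary to L3. When they are thin, $x'a^{-1}=b^{-1}x'$ is a left
inverse of $x$. So all one-sided inverses are two-sided, and L5 always applies.

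\smallskip
\emph{Case 2: some thick $x$ has $a=\lambda(x)$ thin and $ax\neq x$.}
Let $b=\rho(x)$, let $y$ be thick, and let $c=\lambda(y)$. We claim that
$c\approx b$; since $\rho(y)\approx\lambda(y')$, this deals with all
orthogonals. By L3 and L5 we may assume that $by\neq y$ and that
$xy=\frac12(u+v)$ with $u\neq v$. Then $x'u+x'v=y+by$. If either term on the
left is $y$, then L5 gives $c\approx\lambda(x')\approx b$.

Otherwise $x'u=x'v$. Multiplying by $x$ gives $u+au=v+av$, so $a$ exchanges $u$
and $v$, and $axy=xy$. Multiplying by $y'$ gives $ax+axc=x+xc$, so $xc=ax=xb$.
Multiplying by $x'$ gives $c+bc=b+b^2$. As $bc\neq b$, we get $c=b$.

\smallskip
\emph{Case 3: $x\in\lambda(x)x=x\rho(x)$ for all $x$.}
We show that $X$ is reversible. Thin orthogonals are involutions by L3. If
$a=\lambda(x)$ is thin then $x'a=x'$, so by L2 inverses are unique; write $x^*$
for $x'$. We claim that
$$
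u\in xy\ \Longrightarrow\ y\in x^*u.
$$
If this fails, then $x$ is thick. Put $a=\lambda(x)$ and $xy=\frac12(u+v)$. From
$x^*u+x^*v=y+\rho(x)y$ we get $x^*v=y$. Then $xy=\frac12(v+av)$, so $u=av$. If
$v$ is thick, L5 gives $\lambda(v)=a$, so $v\in av=u$ and $x^*u=y$. If $v$ is
thin, then $x^*\in x^*a$ gives $y=x^*v\in x^*av=x^*u$. Both are contradictions.

By the claim and its mirror image, $u\in xy$ implies successively $y\in x^*u$,
$x^*\in yu^*$ and $u^*\in y^*x^*$. A product is determined by its support, so
$(xy)^*=y^*x^*$.
\end{proof}

\begin{remark}
If each element is its own unique inverse, we are in Case 3, and the identity
map is an anti-automorphism. This is the theorem of \cite{Gai}.
\end{remark}

For the rest of this section $X$ is reversible. Let $d(x)$ be $1$ for thin $x$
and $2$ for thick $x$, and let $\tau(\xi)$ be the coefficient of $e$ in
$\xi\in R$. Then $\tau(\xi\eta)=\tau(\eta\xi)$, and
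$(\xi\mid\eta)=\tau(\xi^*\eta)$ is an inner product for which $X$ is an
orthogonal basis with $(x\mid x)=1/d(x)$. The coefficient of $u$ in $xy$ is
$d(u)\tau(u^*xy)$, so
$$
u\in xy\iff y\in x^*u\iff x\in uy^*.
$$
Orthogonals satisfy $a^*=a$, and $x\in\lambda(x)x=x\rho(x)$. By L3, $\lambda(x)$
is thin if and only if $\rho(x)$ is, and in that case $\lambda(x)x=x$.

\begin{lemma}
In a reversible two-valued group the following hold.
\begin{enumerate}[{R}1.]
\item If $\lambda(x)$ is thin and $u\in xy$, then $xy=\frac12(u+\lambda(x)u)$.
So $xy$ is single if also $\lambda(u)=\lambda(x)$.
\item If $x,y$ are thick and $xy$ is single, then $\rho(x)=\lambda(y)$, and this
element is thin.
\item If $\lambda(x)=\lambda(y)$ is thick, then $y\in xT$.
\item If $yx=yz$ with $x\neq z$, then $z=\rho(y)x$.
\end{enumerate}
\end{lemma}

\begin{proof}
R1. The support of $xy$ lies in that of $xx^*u$, and $\lambda(x)$ fixes $xy$.

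R2. By L5, $\rho(x)=\lambda(y)=c$, say. In $x^*(xy)=\frac12(y+cy)$ the
coefficient of $y$ exceeds $\frac12$, so it is $1$. Hence $cy=y$, and L3
applies.

R3. The squared norm of $x^*y$ is $\tau(xx^*yy^*)=\frac38$. The mean of two
thick elements has squared norm $\frac12$ or $\frac14$. So $x^*y$ contains a
thin $t$, and $y=xt$.

R4. Multiply by $y^*$ to get $x+\rho(y)x=z+\rho(y)z$.
\end{proof}

\section{One orthogonal}

\begin{theorem}\label{thmSigned}
If the only orthogonal of $X$ is a thin involution $s$, then $X$ is a signed
group.
\end{theorem}

\begin{proof}
By L2, $s$ commutes with thick elements. It commutes with each thin $t$ because
$\lambda(tx)\approx t\lambda(x)t^{-1}$. So $\epsilon=\frac12(e+s)$ is a central
idempotent, and $xx'\epsilon=x'x\epsilon=\epsilon$ for all $x$. If $u\in xy$,
then $x'u$ is supported in $\{y,sy\}$. Hence $x'u\epsilon=y\epsilon$, and
$u\epsilon=xy\epsilon$. So the orbits of $\<s\>$ on $X$ form a group $Q$.

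Let $P$ be the set of orbits of size two. Choose $x_q$ in each orbit $q$, with
$x_1=e$, and put $u_q=x_q(e-\epsilon)$. This is non-zero exactly for $q\in P$.
As $x_px_q$ is $x_{pq}$, $sx_{pq}$ or their mean, we have
$u_pu_q=f(p,q)u_{pq}$, where $f(p,q)\in\{0,\pm1\}$ is taken to be $0$ unless
$p,q,pq\in P$. Associativity gives the condition on $f$. Now label $x_q$ and
$sx_q$ by $(q,1)$ and $(q,-1)$ for $q\in P$, and label $x_q$ by $(q,0)$
otherwise.
\end{proof}

\begin{theorem}\label{thmInterval}
If $X$ is not reversible and the element $a$ of Theorem~\ref{thmRev} is not a
thin involution, then $X$ is an interval group.
\end{theorem}

\begin{proof}
Put $\mu=\frac12(e+a)$. By L2 and the formula for $\lambda(tx)$, if $a$ is thin
then $xa=a^{\pm1}x$ for each $x$, and if $a$ is thick then it is central. So
$\nu$ is central, where $\nu=\mu^2a^{-1}$ in the thin case and $\nu=\mu$ in the
thick case. In $S=R[\nu^{-1}]$ both $\mu$ and all elements of $X$ are
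invertible, since $xx'$ and $x'x$ are $e$, $\mu$ or $\mu a^{-1}$.

If $a$ is thick, we shall use that
\begin{equation}\label{eqPred}
a^{-1}y\in X\quad(y\text{ thick}),\qquad a^{-1}t=2a't-t\quad(t\text{ thin}).
\end{equation}
The first statement holds because $e\in a'yy'$ gives $y\in a'y$, by L2.

\smallskip
\emph{The elements $x\mu^k\in S$, for $x\in X$ and $k\in\ZZ$, are distinct.}
Let $a$ be thin. By L3, $\<a\>$ acts freely on $X$. An equation $x\mu^k=y\mu^l$
holds in $R$ after increasing $k$ and $l$ equally. So $y=xa^i$, and
$\mu^k=a^i\mu^l$ in the group algebra of $\<a\>$. A faithful unitary character
of $\<a\>$ sends $\mu$ to a number of modulus strictly between $0$ and $1$.
Hence $k=l$ and $a^i=e$.

Let $a$ be thick. We first show that $R$ embeds in $S$. If not, there is
$\xi=\sum\xi_xx\neq0$ with $a^{-1}\xi=-\xi$. Its support contains a thick
element, since $aT$ consists of thick elements. Let $y$ be any such element and
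$p=a^{-1}y$. Then $p\notin a'T$, as $ap$ is single. Compare coefficients of $p$
using (\ref{eqPred}). A thin $p$ would give $\xi_y=0$, so $p$ is thick and
$\xi_p=-\xi_y\neq0$. The support is finite, so all $a^{-k}y$ lie in $X$ and
$a^{-n}y=y$ for some $n>0$. Then $a^{-k}\mu=(a^{-k}y)y'$ never has a negative
coefficient. Starting from $a^{-1}\mu=a'$, (\ref{eqPred}) now shows inductively
that $a^{-k}\mu$ is a thick element of $X$ for all $k\geq1$. This contradicts
$a^{-n}\mu=\mu$. Finally, $x\mu^k=y$ with $k>0$ would give $x\mu^{k-1}=y=ay$,
contrary to L3.

\smallskip
\emph{Each split product $xy=\frac12(u+v)$ equals $w\mu$, with $w,wa\in X$.}
We have $x'u+x'v=y+\rho(x)y$, and $x'u\neq x'v$ because $x'$ is invertible in
$S$. If $\rho(x)y$ is single, we may therefore assume that $x'u=y$. Then
$xy=xx'u$ gives $v=\lambda(x)u=ua^{\pm1}$, as required. Otherwise $a$ is thick
and $ay=\frac12(p+q)$ is split. As $2y=a^{-1}p+a^{-1}q$, (\ref{eqPred}) shows
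that one of $p,q$ is a thin $t$, and that $y=a't$. Then $xy=(a^{-1}xt)\mu$.

\smallskip
It follows that $\Gamma=\{x\mu^k\}$ is closed under multiplication. Call $k$ the
exponent of $x\mu^k$. Its inverse lies in $\Gamma$, with exponent $-k$ if $x$ is
thin and $-k-1$ if $x$ is thick. So $\Gamma$ is a group, and the elements of
non-negative exponent form a submonoid $P$ with $P\cup P^{-1}=\Gamma$. Define
$g\leq g'$ to mean $g^{-1}g'\in P$. Then $X=\{g\mid 1\leq g<\mu\}$.

Put $\alpha=\mu^{-1}$ and $\beta=a\mu^{-1}$, so that $\alpha\leq\beta<1$. If $a$
is thin, then $\alpha\sim\beta$, and an element that inverts $a$ exchanges
$\alpha$ and $\beta$. If $a$ is thick, then $\alpha$ and $\beta$ are central.
Moreover (\ref{eqPred}) and $a^{-1}\mu=a'$ show that $g>1$ implies $g\geq a$, so
nothing lies strictly between them. In both cases a split product $w\mu$ is the
multiset $[w,wa]=[xy\alpha,xy\beta]$.
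\end{proof}

\section{Thin orthogonals}

In this section $X$ is reversible, all its orthogonals are thin, and there are
at least two of them. Let $N\subseteq T$ be the group they generate.

\begin{lemma}\label{lemNear}
$N$ is an elementary abelian 2-group, and $X$ is a near-extension with
$M/\<h\>\cong N$.
\end{lemma}

\begin{proof}
Let $x\in X$, let $s=\lambda(z)$, and take $y\in x^*z$. By R1,
$$
\tfrac12x^*(e+s)x=(x^*z)(x^*z)^*=\tfrac14(e+\rho(x))\,yy^*\,(e+\rho(x)),
$$
which is supported in $N$. Any $n\in x^*sx$ satisfies $sx=xn$. Together with the
mirror image this gives $Nx=xN$. Also
$s\lambda(x)s^{-1}=\lambda(sx)=\lambda(xn)=\lambda(x)$, so the orthogonals are
commuting involutions.

By R1 each product lies in one $N$-orbit, so the orbits form a group $Q$, on
which $\lambda$ is well defined. We regard $N$ as a vector space over $\FF_2$.
For $x$ in the orbit $p$, L3 shows that the rule $xn=\phi_p(n)x$ defines an
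isomorphism $\phi_p\colon N/\<\lambda(p^{-1})\>\to N/\<\lambda(p)\>$. Take $y$
in the orbit $q$ and calculate the support of $xyy^*x^*$. Expanding $yy^*$ gives
the span of $\lambda(p)$ and $\phi_p(\lambda(q))$. Applying R1 to $xy$ gives the
span of $\lambda(p)$ and $\lambda(pq)$. So the linear map
$\pi\colon\FF_2[Q]\to N$ with $\pi(q)=\lambda(q)$ satisfies
\begin{equation}\label{eqPhi}
\phi_p(\pi(m))\equiv\pi(pm)\pmod{\lambda(p)}.
\end{equation}

Let $K=\ker\pi$, which contains $1$. By (\ref{eqPhi}),
$p(K+\<p^{-1}\>)=K+\<p\>$, so
$$
pK+\<1\>=K+\<p\>=K+pK.
$$
If $\lambda(p)$ is trivial, then $pK=K$. Otherwise $p\notin K$ and $1\notin pK$,
so $K$ and $pK$ are distinct hyperplanes in their sum. The same then holds for
any two distinct translates of $K$.

We use a dichotomy for such families of subspaces; compare \cite{BL}. Suppose
that $pK\neq K$, and that a translate $K'$ is not contained in $K+pK$. Then the
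hyperplanes $K'\cap K$ and $K'\cap pK$ of $K'$ both equal $K'\cap(K+pK)$, and
hence $K'\cap K=K\cap pK$. Choose $p,q$ giving two different orthogonals. Taking
$K'=qK$ shows that $K\cap qK=K\cap pK=:J$. No translate other than $K$ lies in
both $K+\<p\>$ and $K+\<q\>$, so every translate contains $J$. Thus
$J=\bigcap_r rK$ is a submodule, and $K=J\oplus\<1\>$.

Put $M=\FF_2[Q]/J$ and $h=1+J$. Then $\pi$ induces $M/\<h\>\cong N$. Choose $x_q$
in each orbit $q$, with $x_1=e$, and label $\pi(m)x_q$ by $(m,q)$. Choose
$c(p,q)$ with $\pi(c(p,q))x_{pq}\in x_px_q$, taking it to be $0$ if $p$ or $q$
is $1$. By R1 and (\ref{eqPhi}) the product is that of a near-extension, and
associativity gives (\ref{eqNear}).
\end{proof}

\begin{lemma}\label{lemAcyclic}
Let vectors $v_i$ $(i\in I)$ span an $\FF_2$-space $M$ of dimension at least
$n\geq2$. Let $C^k$ consist of the functions $f\colon I^{k+1}\to M$ with
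$f(i_0,\dots,i_k)\in\<v_{i_0},\dots,v_{i_k}\>$. With the simplicial coboundary,
$H^k(C)=0$ for $k\leq n-2$.
\end{lemma}

\begin{proof}
Fix an index $o$ with $b=v_o\neq0$. Let $\Delta$ be the simplicial complex of
finite subsets of $I$ whose span does not contain $b$. We claim that
$\widetilde H_j(\Delta;\FF_2)=0$ for $j\leq n-3$, a statement which is vacuous
for $n<2$. It is enough to treat finite $I$, and we use induction on $|I|$. If
the $v_i$ form a basis, then $\Delta$ is a simplex. Otherwise choose $i\neq o$
whose removal leaves a spanning family. If $v_i=b$, then $i$ is not a vertex. If
$v_i\neq b$, its link is the corresponding complex for $M/\<v_i\>$, and the
Mayer--Vietoris sequence completes the induction.

A $0$-cocycle is a constant lying in every $\<v_i\>$, so it is zero. Let $f$ be
a $k$-cocycle with $1\leq k\leq n-2$. Choose $g\in C^{k-1}$ with
$g(\sigma)\equiv f(o,\sigma)$ modulo $b$. Then $f-\delta g$ takes values in
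$\<b\>$. The $\<b\>$-valued elements of $C$ are the cochains of the full simplex
relative to $\Delta$. Their $k$th cohomology is $\widetilde H^{k-1}(\Delta)=0$,
so $f-\delta g$ is a coboundary.
\end{proof}

\begin{theorem}\label{thmThin}
$X$ is a double coset group if and only if $c$ is congruent to a cocycle. This
is always so if $|N|\geq16$. If $|N|\geq8$, there is at most one pair $(G,H)$
with $X\cong\dc GH$, up to isomorphism.
\end{theorem}

\begin{proof}
Let $X=\dc GH$, with $H=\{1,h'\}$. The orthogonal of $HkH$ is $Hkh'k^{-1}H$, and
it is thin. So the conjugates of $h'$ commute, and they generate a normal
subgroup $M'$ with $M'/H=N$ and $G/M'=Q$. The kernel of the surjection
$\FF_2[Q]\to M'$ taking $1$ to $h'$ is a submodule and a hyperplane of $K$, so
it is $J$. Thus $M'=M$, and lifting the $x_q$ to $G$ gives a cocycle congruent
to $c$. We have already noted the converse.

Apply Lemma~\ref{lemAcyclic} with $I=Q$ and $v_q=qh$. As $Q$ permutes the tuples
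freely, each $C^k$ is a coinduced $Q$-module and has no higher cohomology. By
dimension shifting, the complex of $Q$-invariants is also exact in degrees up to
$\dim M-2$. In inhomogeneous notation, its cochains are the functions with
$f(p,q,\dots)\in\<h,ph,pqh,\dots\>$.

By (\ref{eqNear}), $\delta c$ is a $3$-cocycle of this complex. If
$\dim M\geq5$, it equals $\delta c'$ for some $c'$ in the complex, and $c+c'$ is
a cocycle congruent to $c$. (Adding $p\,c'(1,1)$ to its value at $(p,q)$
normalises it.) If $\dim M\geq4$, two cocycles congruent to $c$ differ by a
coboundary, so they give equivalent extensions.
\end{proof}

The next two examples show that $16$ cannot be lowered. In both, $M$ is
$\FF_2[Q]$ modulo the sum of all elements of $Q$, and $h=1$.

\begin{example}
Let $Q=\<t\>$ have order 4, so $|N|=4$. Put $c(t^2,t^2)=t$ and let $c$ vanish
elsewhere. Any three elements of $Q$ span $M$, so the only case of
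(\ref{eqNear}) needing attention is $\delta c(t^2,t^2,t^2)=t+t^3=1+t^2$. The
near-extension has 10 elements, and the two lying over $t^2$ are inverse to each
other. In an extension of $Q$ by $M$, a lift $k$ of $t$ has
$k^4\in M^Q=\{0,1+t^2\}$, which makes $Hk^2H$ its own inverse. So this is not a
double coset group.
\end{example}

\begin{example}
Let $Q=\ZZ/5$, so $|N|=8$, and use homogeneous cochains. Let $c(i,j,k)$ be the
basis vector indexed by $l+2$ if $\{i,j,k\}=\{l-1,l,l+1\}$, and zero otherwise.
Condition (\ref{eqNear}) holds because four distinct basis vectors span $M$,
while $\delta c$ vanishes on tuples with a repetition. Let $\ell_{ijk}(m)$ be
the sum of the two coordinates of $m$ outside $\{i,j,k\}$. The sum
$\sum_{i<j<k}\ell_{ijk}(c(i,j,k))$ depends only on the congruence class of $c$,
and here it is $1$. For a coboundary $\delta b$ it is $0$, since each coordinate
of $b(i,j)$ is counted twice or not at all. Every cocycle on a simplex is a
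coboundary, so this 24-element near-extension is not a double coset group.
\end{example}

\section{Strings}\label{secStrings}

In this section and the next, $X$ is reversible and $g\in X$ has thick
orthogonals $a=\lambda(g)$ and $b=\rho(g)$.

\begin{definition}
A \emph{string} is an $\omega=(\omega_0,\omega_1)\in X^2$ with
$\omega_1\in\omega_0g$. Let $\Omega$ be the set of strings, and let
$\pi_i\colon\QQ\Omega\to R$ be the linear maps with $\pi_i\omega=\omega_i$. By
R2, exactly $d(x)$ strings have $\omega_i=x$. Let $\sigma_i$ be the involution
of $\Omega$ whose orbits are these fibres, and put $\theta=\sigma_0\sigma_1$ and
$D=\<\sigma_0,\sigma_1\>$. A string is \emph{short} if
$\theta^2\omega=\omega$.
\end{definition}

Applying $\sigma_0$ and $\sigma_1$ alternately extends a string to a doubly
infinite sequence, as in \cite{CF}. By definition,
\begin{equation}\label{eqSigma}
\pi_1(\omega+\sigma_0\omega)=2\omega_0g,\qquad
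\pi_0(\omega+\sigma_1\omega)=2\omega_1g^*,
\end{equation}
and combining these gives
\begin{equation}\label{eqTheta}
\pi_0(\theta\omega+\theta^{-1}\omega)=2\omega_0a,\qquad
\pi_1(\theta\omega+\theta^{-1}\omega)=2\omega_1b.
\end{equation}
As $g$ is thick, $\sigma_0\omega\neq\sigma_1\omega$, so $\theta$ has no fixed
points. Call a $D$-orbit \emph{free} if neither $\sigma_i$ has a fixed point in
it, that is, if all its coordinates are thick. A free orbit consists of two
$\<\theta\>$-orbits, its \emph{halves}, which each $\sigma_i$ exchanges. If
$f\in\QQ\Omega$ is killed by $\pi_0$ and $\pi_1$, then $\sigma_if=-f$. So $f$ is
supported on finite free orbits, and takes opposite constant values on the two
halves of each.

\begin{lemma}\label{lemShort}
\begin{enumerate}[(a)]
\item A string $\omega$ is short if and only if $\omega_0$ is thick and
$\omega_0a$ is single. Its orbit is then free, and $\rho(\omega_0)=\lambda(a)$
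and $\rho(\omega_1)=\lambda(b)$ are thin.
\item If $y\omega_0$ and $y\omega_1$ are both single, then $y$ is thin.
\item For any strings $\alpha,\gamma$ there is $y$ with $\alpha_i\in y\gamma_i$
for $i=0,1$. If both are short, every such $y$ is thin, and so
$\alpha=y\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\omega$ is short, then $\omega_0a$ and $\omega_1b$ are single by
(\ref{eqTheta}). If $\omega_0$ were thin, $\sigma_0$ would fix $\omega$, and
hence also $\theta\omega$, making $\omega_0a$ thin. So $\omega_0$ is thick, and
likewise $\omega_1$. This applies throughout the orbit, and R2 gives the rest.
Conversely, if $\omega_0a$ is single, then $\theta^{-1}\omega$ is $\theta\omega$
or $\sigma_0\theta\omega$. The latter would give $\sigma_0\omega=\omega$.

(b) Suppose $y$ is thick. If one coordinate of $\omega$ is thin, the other has
thick orthogonals, contrary to R2. So both are thick, and
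$\lambda(\omega_0)=\rho(y)=\lambda(\omega_1)$ is thin. By R1, $\omega_0g$ is
single, contrary to R2.

(c) Both $\alpha_0^*\alpha_1$ and $\gamma_0^*\gamma_1$ contain $g$. Hence
$(\alpha_1\gamma_1^*\mid\alpha_0\gamma_0^*)
=(\alpha_0^*\alpha_1\mid\gamma_0^*\gamma_1)>0$, and we take $y$ in both
$\alpha_i\gamma_i^*$. For short strings, (a) and R1 make both $y\gamma_i$
single, and (b) applies.
\end{proof}

By a \emph{pair} we mean the mean of two strings, possibly equal. We often
identify a pair with its support. We give $\QQ\Omega$ the inner product for
which $\Omega$ is orthonormal.

\begin{lemma}\label{lemL}
For $y\in X$ and $\omega\in\Omega$ there is a unique pair $L_y\omega$ with
$\pi_iL_y\omega=y\omega_i$ for $i=0,1$. It contains exactly $d(y)$ strings. The
linear map $L_y$ commutes with $D$, and its transpose is $L_{y^*}$.
\end{lemma}

\begin{proof}
Join an entry $u$ of $y*\omega_0$ to an entry $v$ of $y*\omega_1$ when
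$(u,v)\in\Omega$. Since $\omega_1\in\omega_0g$ and $\omega_0\in\omega_1g^*$, this
graph on $2+2$ vertices has no isolated vertex. So it has a perfect matching,
which gives $L_y\omega$.

If uniqueness fails, both products $y\omega_i$ are split, and the graph is
complete. Its four edges are then short strings, and $y\omega_0g=y\omega_1$ and
$y\omega_1g^*=y\omega_0$. By (\ref{eqSigma}), every $\omega'\in D\omega$ has
$y\omega'_i=y\omega_i$, so this orbit is free. Therefore $\pi_0\theta\omega$ and
$\pi_0\theta^{-1}\omega$ differ from $\omega_0$, and by R4 they are equal. So
$\omega$ is short. Lemma~\ref{lemShort}(c) now makes $y$ thin, which is absurd.

The number of strings follows from Lemma~\ref{lemShort}(b). By (\ref{eqSigma}),
$\sigma_iL_y\omega$ has the projections that characterise $L_y\sigma_i\omega$,
so $L_y$ commutes with $D$.

The transpose $\pi_i^\top$ sends $x$ to the mean of its fibre. Thus
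$\pi_i\pi_i^\top=1$ and $\pi_i^\top\pi_i=\frac12(1+\sigma_i)$, whence
$L_y\pi_i^\top=\pi_i^\top\pi_iL_y\pi_i^\top=\pi_i^\top y$. Transposing gives
$\pi_iL_y^\top\omega=y^*\omega_i$. The coefficients of $L_y^\top\omega$ are
non-negative multiples of $\frac12$, so it is a pair, and it must be
$L_{y^*}\omega$.
\end{proof}

We extend $y\mapsto L_y$ linearly to $R$.

\begin{lemma}\label{lemComp}
\begin{enumerate}[(a)]
\item $L_yL_z=L_{yz}$ if $y$ or $z$ is thin, or if $y=z^*$.
\item If $L_y\beta=\{\alpha,\alpha'\}$ with $\alpha\neq\alpha'$, then
$\alpha'\in L_{\lambda(y)}\alpha$.
\item If $y$ is thick, then $L_y\beta$ is not $\theta$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the thin cases $L_yL_z\omega$ is a pair with the required projections. In
the last case, $\omega\in L_{z^*}\omega'$ for every $\omega'\in L_z\omega$. So
$2L_{z^*}L_z\omega-\omega$ is a pair, and it has the projections of
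$L_{\rho(z)}\omega$.

(b) We have $\alpha'\in L_yL_{y^*}\alpha=\frac12(\alpha+L_{\lambda(y)}\alpha)$.

(c) Otherwise any $\eta\in L_y\beta$ is short, and $\theta^j\beta\in L_{y^*}\eta$
for all $j$. So $\beta$ is short too, contrary to Lemma~\ref{lemShort}(c).
\end{proof}

\begin{lemma}\label{lemDistance}
For any strings $\alpha,\gamma$ there is exactly one $y$ with
$\alpha\in L_y\gamma$.
\end{lemma}

\begin{proof}
The number of such $y$ is $n(\alpha,\gamma)=\sum_yd(y)(L_y\gamma\mid\alpha)$. It
is symmetric in $\alpha$ and $\gamma$, and
$$
n(\alpha,\gamma)+n(\sigma_i\alpha,\gamma)
=2\sum_yd(y)(y\gamma_i\mid\alpha_i)
=2\sum_yd(y)(y\mid\alpha_i\gamma_i^*)=2.
$$
So if the lemma fails, there are $\eta,\gamma$ with $n(\eta,\gamma)=2$. Their
orbits are free, and $n(\theta^{-1}\eta,\gamma)=2$ as well.

Put $\alpha=\sigma_1\eta$ and take $y$ from Lemma~\ref{lemShort}(c). Then
$L_y\gamma$ omits $\alpha$, but meets both fibres through $\alpha$. Hence
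$L_y\gamma=\{\sigma_1\alpha,\sigma_0\alpha\}=\{\eta,\theta\eta\}$. In the same
way, $L_z\gamma=\{\theta^{-1}\eta,\eta\}$ for some $z$. By
Lemma~\ref{lemComp}(c), $y\neq z$, so $\eta_0\gamma_0^*=\frac12(y+z)$.
Multiplying by $\gamma_0$ and using (\ref{eqTheta}), we get
$\eta_0\rho(\gamma_0)=\eta_0a$.

Put $s=\rho(\eta_0)$ and $s'=\rho(\gamma_0)$. If $s'=a$, then $\gamma_0\in Tg^*$
by R3. Then $\gamma_0g$ contains a thin element, and the orbit of $\gamma$ is
not free. So $s'\neq a$, and R4 gives $sa=s'$ and $ss'=a$. Exchanging the roles
of $\eta$ and $\gamma$ gives $s'a=s$. By L1, $s$ and $s'$ are thick, so by
Lemma~\ref{lemShort}(a) they are first coordinates of short strings. Hence
$s'=ts$ with $t$ thin. But then $t\in s's=(ss')^*=a$, a contradiction.
\end{proof}

\begin{definition}
Write $r(\alpha,\gamma)$ for this $y$. The function $r$ is $D$-invariant, and
$r(\gamma,\alpha)=r(\alpha,\gamma)^*$.
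\end{definition}

\section{Triangles}

\begin{lemma}\label{lemTriangle}
For all strings $\alpha,\beta,\gamma$ we have
$r(\alpha,\gamma)\in r(\alpha,\beta)r(\beta,\gamma)$.
\end{lemma}

\begin{proof}
Call the triangle $\alpha\beta\gamma$ \emph{bad} if this fails. By
reversibility, badness does not depend on the order of the vertices. Take a bad
triangle, with sides $y=r(\alpha,\beta)$, $z=r(\beta,\gamma)$ and
$w=r(\alpha,\gamma)$. By Lemma~\ref{lemComp}(a) all three sides are thick, so at
most one vertex is short.

The vector $L_yL_z\gamma-L_{yz}\gamma$ is killed by $\pi_0$ and $\pi_1$, and is
positive at $\alpha$. So the orbit of $\alpha$ is free, its half
$A=\<\theta\>\alpha$ lies in the support of $L_yL_z\gamma$, and its other half
lies in the support of $L_{yz}\gamma$. In particular $2\leq|A|\leq4$. The same
holds at each vertex.

\emph{We have $\lambda(y)\neq\lambda(w)$.}
If they are equal and thick, then $w\in yT$ by R3. Lemma~\ref{lemComp}(a) then
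gives $L_{y^*}L_w=L_{y^*w}$, and the triangle is not bad. If both equal a thin
$s$, then $L_w\gamma=\{\alpha,s\alpha\}$ and $y^*s=y^*$. So
$L_{y^*}L_w\gamma=L_{y^*}\alpha$ contains only two strings, and $\beta$ is
short. By symmetry $\gamma$ is short too, which is impossible.

\emph{If $\alpha$ is not short, then $|A|=4$ and exactly one of
$\lambda(y),\lambda(w)$ is thin.}
The support of $L_yL_z\gamma$ is a union of two pairs $L_y\beta'$. As
$|A|\geq3$, one of them lies in $A$. By Lemma~\ref{lemComp}(b),
$\lambda(y)=r(\theta^j\alpha,\alpha)$ for some $j$ with
$\theta^j\alpha\neq\alpha$. The same holds for $\lambda(w)$. Orthogonals are
their own inverses, so $j$ and $-j$ give the same value. Since
$\lambda(y)\neq\lambda(w)$, it follows that $|A|=4$, and that these two
orthogonals are $p=r(\theta\alpha,\alpha)$ and $s=r(\theta^2\alpha,\alpha)$ in
some order. Now $L_p\alpha=\{\theta\alpha,\theta^{-1}\alpha\}$, so $p$ is thick.
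Also $L_pL_p\alpha=\frac12(\alpha+\theta^2\alpha)$, so
$L_{\lambda(p)}\alpha=\theta^2\alpha$ and $s=\lambda(p)$ is thin.

A side has a thin orthogonal at one end if and only if it has one at the other.
By parity, therefore, some vertex is short; say it is $\gamma$. Then $L_w\gamma$
is $\theta^2$-invariant, so it is $\{\alpha,\theta^2\alpha\}$, and
$\lambda(w)=s$ is thin. The same applies to $z$. We have proved that
\emph{every bad triangle has exactly one short vertex, and both sides at that
vertex have thin orthogonals.}

Now take a string $\delta\in L_g\gamma$. It is not short, by
Lemma~\ref{lemShort}(c). By what we have just proved, none of
$\delta\alpha\beta$, $\delta\alpha\gamma$ and $\delta\beta\gamma$ is bad. So
$g\in r(\delta,\beta)z$, and hence $g\in r(\delta,\alpha)u$ for some $u\in yz$.
Thus $u\in r(\alpha,\delta)g$, while $r(\alpha,\delta)\in wg^*$. Hence
$u\in wg^*g$, and as $u\neq w$ we get $b\in w^*u$.

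On the other hand, the support of $L_{yz}\gamma$ is exactly the other half of
$D\alpha$, since that half has four elements. So $u=r(\alpha,\gamma')$ for some
$\gamma'\in D\gamma$. This $\gamma'$ is short, so $\gamma'\in T\gamma$ and
$u\in wT$. As $\rho(w)$ is thin, all elements of $w^*u$ are thin. But $b$ is
thick.
\end{proof}

\begin{lemma}\label{lemAction}
$L_yL_z=L_{yz}$ for all $y,z\in X$.
\end{lemma}

\begin{proof}
We may assume that $y$ is thick. By Lemma~\ref{lemTriangle}, the difference
$L_yL_z\gamma-L_{yz}\gamma$ is supported in the support of $L_{yz}\gamma$, which
has at most four elements. If the difference is non-zero, these form one free
orbit, on which $L_{yz}\gamma$ is constantly $\frac14$. Then $L_yL_z\gamma$ is
supported on one half of the orbit. That half is $L_y\beta$ for
$\beta\in L_z\gamma$, contrary to Lemma~\ref{lemComp}(c).
\end{proof}

\begin{theorem}\label{thmThick}
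A reversible two-valued group with a thick orthogonal is isomorphic to $\dc GH$
for a pair $(G,H)$ which is unique up to isomorphism.
\end{theorem}

\begin{proof}
Let $G$ be the group of permutations of $\Omega$ that commute with every $L_y$,
or equivalently that preserve $r$. The strings $o=(e,g)$ and $o'=(g^*,e)$
satisfy $r(\gamma,o)=\gamma_0$ and $r(\gamma,o')=\gamma_1$. So only the identity
of $G$ fixes both. The stabiliser $H$ of $o$ can move $o'$ only within the pair
$L_{g^*}o$, so $H=\{1,\sigma_0\}$.

We show that $G$ is transitive. Given $\alpha$, choose $\beta$ with
$r(\alpha,\beta)=g$ and put $\phi(\gamma)=(r(\gamma,\alpha),r(\gamma,\beta))$.
This is a string by Lemma~\ref{lemTriangle}. If $z=r(\gamma,\alpha)$, then by
Lemmas \ref{lemL} and~\ref{lemAction} the coefficient of $u$ in
$\pi_0\phi L_y\gamma$ is
$$
d(u)(L_y\gamma\mid L_u\alpha)=d(u)(\gamma\mid L_{y^*u}\alpha)
=d(u)(z\mid y^*u)=d(u)(yz\mid u).
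$$
This is the coefficient of $u$ in $yz$. The same holds for $\pi_1$, so
$\phi L_y=L_y\phi$ by uniqueness. As $\phi(\alpha)=o$, the map $\phi$ takes
$L_y\alpha$ bijectively to $L_yo$ for each $y$. By Lemma~\ref{lemDistance} it is
a permutation, so $\phi\in G$.

The $H$-orbits are the fibres of $\pi_0$, so $x(k)=\pi_0(k^{-1}o)$ induces a
bijection $\dc GH\to X$. It is an isomorphism because
$$
\tfrac12\bigl(x(kl)+x(k\sigma_0l)\bigr)=\pi_0\,l^{-1}L_{x(k)}o
=\pi_0L_{x(k)}l^{-1}o=x(k)x(l).
$$

Finally let $X=\dc{G'}{H'}$, with $g=H'g_0H'$. The map
$H'l\mapsto(H'lH',H'lg_0H')$ is a bijection from $H'\backslash G'$ to $\Omega$,
fibre by fibre. By uniqueness in Lemma~\ref{lemL}, it carries left
multiplication by each double coset $y$ to $L_y$. So $G'$ acts transitively on
$\Omega$ through $G$, and the stabiliser of $o$ is $H'$. The action is faithful,
because $X$ has thick elements and so $H'$ is not normal. Hence
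$(G',H')\cong(G,H)$.
\end{proof}

\section{Commutative two-valued groups}

\begin{theorem}\label{thmComm}
Let $X=\dc GH$ be commutative. Suppose that it has a thick orthogonal, or that
its orthogonals are thin and generate a group of order at least $8$. Then
$G=A\rtimes H$ with $A$ abelian, so $X\cong A/\iota$ for an involution $\iota$.
\end{theorem}

\begin{proof}
Suppose first that there is a thick orthogonal, and identify $G$ with the group
in Theorem~\ref{thmThick}. Here $a=b$, so (\ref{eqTheta}) gives
$L_a=\frac12(\theta+\theta^{-1})$. Hence any conjugate $\theta'$ of $\theta$
agrees at each string with $\theta$ or $\theta^{-1}$. If
$\theta'\neq\theta^{\pm1}$, there would be at most two different stabilisers of
strings. But $\theta^2\neq1$, as $o$ is not short, so $\sigma_0$, $\sigma_1$ and
$\sigma_0\sigma_1\sigma_0$ generate three. The centraliser $A$ of $\theta$
therefore has index two, and $G=A\rtimes H$. Let $\iota$ be conjugation by
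$\sigma_0$; it inverts $\theta$.

Suppose that $k,l\in A$ do not commute. As $X$ is commutative, $kl$ is one of
$\iota(lk)$, $l\iota(k)$ and $\iota(l)k$. Replace $k,l$ by
$k\theta^i,l\theta^j$. The three alternatives then prescribe the values of
$\theta^{2i+2j}$, $\theta^{2i}$ and $\theta^{2j}$ respectively. They can cover
all $(i,j)$ only if $\theta^2$ has order two and all three hold for some one
$(i,j)$. For that choice $\iota(lk)=\iota(l)k$, so $\iota(k)=k$, and then
$kl=l\iota(k)=lk$. This contradiction shows that $A$ is abelian.

Now suppose that the orthogonals are thin, so that $G$ is an extension of the
abelian group $Q$ by $M$, with $\dim M\geq4$. By (\ref{eqPhi}) and
commutativity, the submodule $(q+1)M$ lies in $\<h,qh\>$. It cannot contain the
generator $h$, so it is $\<h+qh\>$, and $Q$ fixes it pointwise. Hence
$\kappa(k)=[k,h]$ is a homomorphism from $G$ onto a central subgroup $M_0$, and
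$M=\<h\>\oplus M_0$.

Commutativity of $X$ gives $[k,l]\in\<h,\kappa k,\kappa l\>$. Let
$\epsilon(k,l)$ be its $h$-component. The Jacobi identity in the metabelian
group $G$ reads
$$
\epsilon(k,l)\kappa m+\epsilon(l,m)\kappa k+\epsilon(m,k)\kappa l=0.
$$
As $\dim M_0\geq3$, we can take $\kappa m\notin\<\kappa k,\kappa l\>$, and so
$\epsilon=0$. Thus the commutator is biadditive, and
$[k,l]\in\<\kappa k,\kappa l\>$.

For fixed $k$, the rule $\kappa l\mapsto[k,l]$ induces a linear map on
$M_0/\<\kappa k\>$ that preserves every line. It is therefore a scalar
$\ell(k)\in\FF_2$. Testing against $\kappa l\notin\<\kappa k,\kappa k'\>$ shows
that $\ell(kk')=\ell(k)+\ell(k')$, and clearly $\ell(h)=1$. Let $A=\ker\ell$.
For $k,l\in A$ we have $[k,l]\in\<\kappa k\>\cap\<\kappa l\>$. This is zero
unless $\kappa k=\kappa l$, and in that case
$[k,l]=[kl,l]\in\<\kappa(kl)\>=0$.
\end{proof}

\begin{remark}
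If each element of $A/\iota$ is its own inverse, then $A$ is the union of the
subgroups $\{k\mid\iota k=k^{-1}\}$ and $\{k\mid k^2=1\}$, and so equals one of
them. These are the two constructions of \cite{CF}.
\end{remark}

\section{Summary}

Theorems \ref{thmRev}, \ref{thmSigned}, \ref{thmInterval}, \ref{thmThin},
\ref{thmThick} and \ref{thmComm}, with Lemma~\ref{lemNear}, give the
classification.

\begin{theorem}\label{thmMain}
Every two-valued group is a double coset group, a signed group, an interval
group, or a near-extension with $\dim M\in\{3,4\}$. More precisely, each
two-valued group $X$ falls under exactly one of the following.
\begin{enumerate}[(1)]
\item $X$ has no orthogonals. Then $X$ is a group, with $x*y=[xy,xy]$, and it is
$\dc GH$ for $G=X\times H$.
\item The only orthogonal of $X$ is a thin involution. Then $X$ is a signed
group.
\item $X$ is not reversible and is not as in (2). Then $X$ is an interval group.
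\item $X$ is reversible, and its orthogonals are thin and generate a group of
order $4$ or $8$. Then $X$ is a near-extension with $\dim M=3$ or $4$
respectively.
\item $X$ is reversible, and either has a thick orthogonal, or has thin
orthogonals generating a group of order at least $16$. Then $X\cong\dc GH$ for a
pair $(G,H)$ with $|H|=2$, unique up to isomorphism. If $X$ is commutative, it
is the quotient of an abelian group by an involution.
\end{enumerate}
Each of (2), (3), and the two parts of (4), contains finite two-valued groups
that are not double coset groups.\qed
\end{theorem}

\begin{remark}
In case (4), Theorem~\ref{thmThin} says which near-extensions are double coset
groups. For order $8$ the pair $(G,H)$ is still unique when it exists. For order
$4$ it need not be, as the coincidence in \cite{CF} between $(\ZZ/4)^2/{\pm1}$
and a quotient of $(\ZZ/2)^4$ shows. We have not determined when two sets of
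data in cases (2)--(4) give isomorphic two-valued groups. For Kummer structures
that question is answered in \cite{CF}.
\end{remark}

\end{document}
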